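\documentclass[pre,twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\E}{{\sf E}}
\newcommand{\cE}{{\cal E}}
\begin{document}
\title{Exact cyclotron line shape and temperature resonance in confined geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-dimensional gas of charged Brownian particles held in a container and subjected to a perpendicular magnetic field. Simulations have shown that its cyclotron peak is highest at a finite temperature, an effect so far described by a heuristic estimate. We derive the exact weak-damping line shape for any container with rough walls, and for the elastic strip, disk and annulus. It is determined by the survival probability of a circle with diffusing center and fluctuating radius. At the line center the same expression is a lower bound for every damping, and we prove that the resonance persists at every damping. In the weak-damping limit the optimal gyroradius of a convex container is set by its area-to-perimeter ratio, the peak falls off as $T^{-2}$ instead of the estimated $T^{-1}$, and the disk has the highest peak among simply connected rough containers of given area.
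\end{abstract}

\maketitle

\section{Introduction}

The cyclotron line is the most prominent feature in the fluctuation spectrum of a weakly collisional magnetized gas and hence, by the fluctuation-dissipation theorem, in its absorption. In an unbounded gas the line is a Lorentzian whose height is proportional to the temperature \cite{Czopnik}. Walls change this law, because hotter particles have larger orbits and are more often interrupted.

Pototsky, H\"anggi, Marchesoni, and Savel'ev \cite{PHMS} found by simulation that in a container the height of the line, $S_x(\omega_c)$, has a maximum as a function of $T$. For a strip of width $d$ they estimated it by assuming that a fraction $1-4r_c/d$ of the orbits of radius $r_c$ contributes in full and the rest not at all. This gave a maximum of $2.8\cdot10^{-3}d^2/\gamma$ at $kT/m\simeq0.01(\omega_cd)^2$, where $\gamma$ is the damping constant. To our knowledge this estimate is still the only theory of the effect. It does not become exact as $\gamma\to0$. The line builds up over a time $1/\gamma$, and during that time the center and the radius of an orbit change by about one gyroradius, however small $\gamma$ is.

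Several ingredients of an exact treatment exist in other contexts. Polyakov, Evers, and Gornyi \cite{PEG} separated the responses of free and skipping orbits for electrons of fixed energy in antidot arrays. Collision operators have been averaged over the gyration in plasmas without walls \cite{Bostan}. For diffusion in a fast incompressible flow it is known that only the eigenfunctions of the flow with square integrable gradient survive \cite{BHN,CKRZ}. We borrow this last idea, although here the noise acts on the velocity alone and the flow is a billiard.

In this paper we determine the whole line in the limit $\gamma\to0$, with no adjustable parameter. In Sec.~\ref{infinite} we introduce guiding-center variables. In Sec.~\ref{finite} we state the line shape (Sec.~\ref{line}), derive it (Sec.~\ref{derivation}), and prove that the resonance does not require weak damping (Sec.~\ref{any}). In Sec.~\ref{geometries} we obtain the low- and high-temperature laws, bounds on the maximum, and the optimal shape. Open points are listed in Sec.~\ref{conclusions}.

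\section{Unbounded gas}
\label{infinite}

We measure time in units of $1/\omega_c$, velocity in units of $\sqrt{kT/m}$, and length in a fixed unit. With $z=x+iy$ and $v=v_x+iv_y$, the Langevin equation of Ref.~\cite{PHMS} is
\begin{equation}
\label{lang}
\dot z=\lambda v,\qquad \dot v=-(i+g)v+\sqrt{2g}\,(\xi_x+i\xi_y).
\end{equation}
Here $\xi_x,\xi_y$ are independent unit white noises and $g=\gamma/\omega_c$. The temperature enters only through the gyroradius $\lambda=\sqrt{kT/m}/\omega_c$. The backward Fokker-Planck operator is
\begin{eqnarray}
L&=&A+g(\nabla_v^2-\vec v\cdot\nabla_v),\nonumber\\
A&=&\lambda\vec v\cdot\nabla+v_y\partial_{v_x}-v_x\partial_{v_y}.
\end{eqnarray}
We write $\langle f,f'\rangle=\int f^*f'd\mu$, with norm $\|f\|$, where $d\mu=e^{-|v|^2/2}d^2z\,d^2v/(2\pi|\Omega|)$ and $|\Omega|$ will be the area of the container.

For $g=0$ the particle moves on a circle with center $R=X+iY=z-i\lambda v$ and radius $\lambda r$, where $r=|v|$. Since $Av=-iv$, the functions that oscillate at the cyclotron frequency, $A\varphi=-i\varphi$, are those of the form $\varphi=v\,\phi(R,r)$. For the amplitudes $\phi$ we introduce the probability density
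\begin{equation}
w(r)=\tfrac12r^3e^{-r^2/2}
\end{equation}
and the two forms
\begin{eqnarray}
(\phi,u)&=&|\Omega|^{-1}\int\phi^*u\;w\,dr\,d^2R,\nonumber\\
\cE(\phi,u)&=&\lambda^2(\nabla_R\phi,\nabla_Ru)+(\phi_r,u_r)+(\phi,u),\quad
\end{eqnarray}
where the subscript $r$ denotes a derivative. They satisfy
\begin{eqnarray}
\label{ident}
&&\langle v\phi,vu\rangle=2(\phi,u),\qquad\langle v\phi,v_x\rangle=(\phi,1),\nonumber\\
&&\langle\nabla_v(v\phi),\nabla_v(vu)\rangle=2\cE(\phi,u).
\end{eqnarray}
The first two identities follow by integrating over the direction of $v$. For the third it is enough to take $u=\phi$. In the variables $(R,v)$ the gradient at fixed $z$ is $(\partial_{v_x}-\lambda\partial_Y,\ \partial_{v_y}+\lambda\partial_X)$. Acting on $v\phi$, the $v$ derivatives produce the angular harmonics $0$ and $2$, and the $R$ derivatives the harmonic $1$. The two parts are therefore orthogonal, and the angular average of $|\nabla_v(v\phi)|^2$ is
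\[
\lambda^2r^2|\nabla_R\phi|^2+|(r\phi)_r|^2+|\phi|^2 .
\]
We multiply by $re^{-r^2/2}$ and integrate the cross term $r(|\phi|^2)_r$ by parts, which gives Eq.~(\ref{ident}).

Note that $w$ is the density of the length of a standard Gaussian vector $U$ in {\it four} dimensions. Its mean is $\bar r=\frac34\sqrt{2\pi}\simeq1.880$ and its variance is $\sigma^2=4-9\pi/8$. Apart from the unit decay rate, $\cE$ describes two independent motions in the slow time $s=gt$. The center diffuses as $R+\lambda W_s$, where $W_s$ is a planar Brownian motion with variance $2s$ per component. The radius is $\lambda r_s$, with $r_s=|U_s|$ and $U_s$ an Ornstein-Uhlenbeck process in $\mathbb R^4$ with generator $\nabla_U^2-U\cdot\nabla_U$. We take $U_s$ stationary and denote averages over $W$ and $U$ by $\E$.

\section{Finite systems}
\label{finite}

The container $\Omega$ is either a bounded connected Lipschitz domain with piecewise smooth boundary, or the strip $|x|<d/2$. In the strip all functions are independent of $y$, and areas and perimeters are taken per unit length. At the wall the particle is reflected specularly with probability $1-\alpha$. Otherwise it is re-emitted with the flux-weighted Maxwell distribution. We call the wall {\it elastic} if $\alpha=0$ and {\it rough} for any fixed $\alpha\in(0,1]$.

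In both cases $\mu$ is the equilibrium distribution, so the evolution operator $P_t=e^{tL}$ is a contraction in $L^2(\mu)$. We use two further standard properties of the confined process (see Ref.~\cite{Bossy} for its construction with smooth elastic walls). First, walls can only add dissipation:
\begin{equation}
\label{diss}
-{\rm Re}\langle f,Lf\rangle\ge g\|\nabla_vf\|^2
\end{equation}
for $f$ in the domain of $L$ and smooth in the interior. Indeed, twice the left side is the variance per unit time of the martingale $f-\int Lf\,dt$, and twice the right side is the part of it accumulated between collisions.

Second, $P_t$ and its adjoint depend strongly continuously on $\lambda$, the damping and the field, including zero damping and zero field. Wall collisions occur in equilibrium at a finite rate, with a density proportional to the normal velocity. Almost every trajectory thus has finitely many collisions in a finite time, none grazing or at a corner. For fixed noise and fixed random choices at the wall, it then depends continuously on the coefficients. The adjoint describes the same model with velocity and field reversed.

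We also need a bound on the resolvent, which we obtain from a moment estimate of the kind used in Ref.~\cite{AAMN}. Let
\[
(\epsilon-i\nu-L)f=b,
\]
with $0<\epsilon\le1$ and $b$ smooth and of zero mean. Then $f$ has zero mean, and it is smooth in the interior by hypoellipticity. Denote the Maxwell average by $[\dots]$ and put $f_0=[f]$, $f_1=f-f_0$. The Gaussian Poincar\'e inequality gives $\|f_1\|\le\|\nabla_vf\|$. Multiplying the equation by $v_x$ and averaging, we find
\begin{eqnarray*}
\lambda\partial_xf_0&=&(\epsilon-i\nu+g)[v_xf_1]+[v_yf_1]\\
&&-\lambda\nabla\cdot[\vec v\,v_xf_1]-[v_xb],
\end{eqnarray*}
and similarly for $\partial_yf_0$. On a bounded connected Lipschitz domain a function of zero mean obeys Ne\v cas' inequality, $\|f_0\|\le C\|\nabla f_0\|_{H^{-1}}$ \cite{GR}. Hence $\|f\|\le C(\|\nabla_vf\|+\|b\|)$. Equation~(\ref{diss}) gives $g\|\nabla_vf\|^2\le\|b\|\|f\|$, and therefore
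\begin{equation}
\label{res}
\|f\|+\|\nabla_vf\|\le C\|b\|/g .
\end{equation}
The constant is independent of $\epsilon$, and it is uniform as long as $|\nu|$, $g$ and $1/\lambda$ stay bounded. By density the bound holds for all $b$ of zero mean. Thus $G_\nu=(-i\nu-L)^{-1}$ exists on such functions and obeys Eq.~(\ref{res}). Integrating the time derivative of $e^{i\nu t}P_tG_\nu b$ gives
\begin{equation}
\label{duh}
\|(e^{i\nu t}P_t-1)G_\nu b\|\le t\|b\| .
\end{equation}

Let $\tilde x$ be $x$ minus its mean. Since $\dot x=\lambda v_x$, the power spectral density (p.s.d.) at $\omega=\nu\omega_c\neq0$ is, in dimensional units,
\begin{equation}
\label{psd}
S_x(\omega)=\frac2{\omega_c}{\rm Re}\langle\tilde x,G_\nu\tilde x\rangle
=\frac{2\lambda^2}{\gamma\nu^2}{\rm Re}\langle v_x,h_g\rangle,
\end{equation}
where $h_g=gG_\nu v_x$.

\subsection{Cyclotron line shape}
\label{line}

Let $K_s$ be the set swept, for $0\le s'\le s$, by the circle with center $W_{s'}$ and radius $r_{s'}$. Its statistics contain no parameter. The container and the temperature enter through
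\begin{equation}
\label{Q}
Q(s)=|\Omega|^{-1}\,\E\,\big|\{R:\ R+\lambda K_s\subset\Omega\}\big|,
\end{equation}
the probability that the wandering orbit has not touched the wall up to time $s$. Our main result is
\begin{eqnarray}
\label{main}
&&\lim_{\gamma\to0}\gamma S_x(\omega_c+\gamma\delta)=\lambda^2\Phi(\delta),\nonumber\\
&&\Phi(\delta)=\int_0^\infty e^{-s}\cos(\delta s)\,Q(s)\,ds .
\end{eqnarray}
{\it It holds at every temperature and detuning $\delta$, for every container with rough walls and for the elastic strip, disk and concentric annulus.} The limit depends neither on $\alpha$ nor, for bounded containers, on the direction chosen as the $x$ axis. Setting $Q=1$ gives back the Lorentzian $\lambda^2/(1+\delta^2)$ of the unbounded gas.

At the line center we have in addition
\begin{equation}
\label{allg}
\lambda^2\Phi(0)\le\gamma S_x(\omega_c)\le2\lambda^2
\end{equation}
{\it for every container, every $\alpha\in[0,1]$ and every $\gamma>0$.}

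The function $\Phi$ can also be computed from a boundary value problem. Let $D$ be the set of pairs $(R,r)$ whose circle lies in $\Omega$. By the Feynman-Kac formula $\Phi(\delta)={\rm Re}\,(1,u)$, where $u$ is the finite-energy solution of
\begin{equation}
\label{pde}
(1-i\delta)u-\lambda^2\nabla_R^2u-u_{rr}-\Big(\frac3r-r\Big)u_r=1
\end{equation}
in $D$ that vanishes when the circle touches the wall. In particular
\begin{equation}
\label{var}
\Phi(0)=\sup_\phi\frac{|(\phi,1)|^2}{\cE(\phi,\phi)}>0,
\end{equation}
where $\phi$ runs over smooth functions of $R$ and $r^2$ with compact support in $D$.

\subsection{Derivation}
\label{derivation}

Put $\nu=1+g\delta$, and take $\phi$ as in Eq.~(\ref{var}). The function $\varphi=v\phi$ vanishes near the wall and obeys $A\varphi=-i\varphi$. We take its scalar product with $(-i\nu-L)h_g=gv_x$. The terms of order one cancel, and after division by $g$ we are left with the exact relation
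\begin{equation}
\label{weak}
\langle\nabla_v\varphi,\nabla_vh_g\rangle-i\delta\langle\varphi,h_g\rangle=\langle\varphi,v_x\rangle .
\end{equation}
For $\delta=0$, Eqs.~(\ref{diss}), (\ref{weak}), (\ref{ident}) and the Schwarz inequality yield
\[
{\rm Re}\langle v_x,h_g\rangle\ge\|\nabla_vh_g\|^2\ge\frac{|(\phi,1)|^2}{2\cE(\phi,\phi)} .
\]
This is the lower bound in Eq.~(\ref{allg}). Moreover $|\langle v_x,h_g\rangle|=|\langle1,\partial_{v_x}h_g\rangle|\le\|\nabla_vh_g\|$. Together with the first inequality above, this gives ${\rm Re}\langle v_x,h_g\rangle\le1$, which is the upper bound.

Now let $g\to0$ at fixed $\delta$. By Eq.~(\ref{res}), $h_g$ and $\nabla_vh_g$ stay bounded, so along a subsequence they converge weakly to some $h$ and $\nabla_vh$. Equation~(\ref{duh}) and the continuity of the adjoint of $P_t$ give $P^0_th=e^{-it}h$, where $P_t^0$ refers to $g=0$. For an equilibrium trajectory $\Gamma_t=(z_t,v_t)$ of the undamped motion, the mean of $|h(\Gamma_t)-e^{-it}h(\Gamma_0)|^2$ equals $2\|h\|^2-2{\rm Re}\,e^{it}\langle h,P_t^0h\rangle=0$. Hence, almost surely,
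\begin{equation}
\label{lock}
h(\Gamma_t)=e^{-it}h(\Gamma_0).
\end{equation}
Thus $h$ rotates uniformly along each arc and does not jump at collisions. We show next that this forces $h=0$ on almost all orbits that meet the wall.

{\it Rough walls.} The value of $h$ just before a collision at the point $p$ equals its value just after, for almost every re-emitted velocity. Both values are therefore a function $\chi(p)$ of the point alone. An arc of duration $t$ from $p$ to $p'$ then requires $\chi(p')=e^{-it}\chi(p)$. The initial velocity of this arc is $i(p'-p)/[\lambda(1-e^{-it})]$, so $(p,p',t)$ are local coordinates on the set of nongrazing arcs. Varying $t$ at fixed $p$ and $p'$ gives $\chi=0$.

{\it Elastic strip.} Collisions conserve $X$ and $r$. A reflection skips the part of the circle that lies beyond the wall. Hence $(x,v)$ is periodic, with a period $t_0$ equal to the angle subtended by the part inside the strip. For a colliding orbit $0<t_0<2\pi$, and Eq.~(\ref{lock}) gives $h=0$.

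{\it Elastic disk and annulus.} Place the origin at the center. Like $v_x$, the function $h$ contains only the harmonics $\pm1$ under joint rotations of $z$ and $v$, and each of them obeys Eq.~(\ref{lock}). Collisions conserve $|R|$ and $r$, and after a time $t_0$ the state repeats up to a rotation by an angle $\Delta$. So $h$ can differ from zero only where $t_0+\Delta$ or $t_0-\Delta$ is a multiple of $2\pi$.

Consider the triangle formed by the origin, $R$ and a collision point. Let $\beta$ be its angle at $R$ and $\theta$ its angle at the origin. If the orbit meets one wall, then $t_0$ is $2\beta$ or $2\pi-2\beta$, and $\Delta=\pm2\theta$. Since $\beta$ and $\theta$ are independent coordinates, the condition selects a set of measure zero.

If the orbit meets both walls, of radii $a_1>a_2$, then $t_0=2(\beta_1-\beta_2)$ and $\Delta=\pm2(\theta_1-\theta_2)$. These functions are analytic on the connected region $\big||R|-\lambda r\big|<a_2$, $|R|+\lambda r>a_1$. As $|R|+\lambda r\to a_1$, the angle $\pi-\beta_1$ vanishes like a square root and $\theta_1\sim(\lambda r/a_1)(\pi-\beta_1)$ with $\lambda r<a_1$, while $\beta_2$ and $\theta_2$ remain smooth. Hence $t_0\pm\Delta$ are not constant, and their level sets again have measure zero.

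In all these cases, therefore, $h=\frac12v\,u(R,r)$ with $u=0$ outside $D$. The boundary condition follows from the finiteness of $\|\nabla_vh\|$. Extend $h$ by zero to $z\notin\Omega$. This preserves its form and leaves $\|\nabla_vh\|$ unchanged, because the derivative is taken at fixed $z$. The orthogonal decomposition of Sec.~\ref{infinite} then shows that $u$, as a function of $(R,U)$, has a square integrable gradient in the {\it whole} space.

Such a function is a limit of smooth functions with compact support in $D$ if its Lebesgue values, which exist up to a set of zero capacity, vanish outside $D$ \cite{AH}. They do vanish, because the complement of $D$ has positive density at each of its points. To see this, take a circle that contains a point $p\notin\Omega$. The complement of the Lipschitz domain $\Omega$ contains a cone with vertex $p$. Every nearby circle whose point at the same polar angle falls in that cone is also outside $D$.

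Finally, we let $g\to0$ in Eq.~(\ref{weak}) and use Eq.~(\ref{ident}):
\[
\cE(\phi,u)-i\delta(\phi,u)=(\phi,1).
\]
This is the weak form of Eq.~(\ref{pde}). Its solution is unique because $\cE$ is coercive, so the limit does not depend on the subsequence. Inserting $\langle v_x,h\rangle=\frac12(1,u)$ into Eq.~(\ref{psd}) proves Eq.~(\ref{main}).

\subsection{Resonance at arbitrary damping}
\label{any}

We now fix $\gamma>0$, of any size. {\it For every rough container, and for the elastic strip, rectangle, disk and annulus, $S_x(\omega_c)$ tends to zero as $T\to0$ and as $T\to\infty$, and attains a positive maximum in between.}

Positivity and the limit $T\to0$ follow from Eq.~(\ref{allg}). The p.s.d. is continuous in $\lambda$, because the resolvent is strongly continuous for $\epsilon>0$ and Eq.~(\ref{res}) makes the limit $\epsilon\to0$ locally uniform.

As $\lambda\to\infty$, the function $G_1\tilde x$ stays bounded by Eq.~(\ref{res}). Let $f$ be any weak limit point. By Eq.~(\ref{psd}) it suffices to show that $\langle\tilde x,f\rangle=0$. The operator $P_{t/\lambda}$ and its adjoint converge to those of the billiard without field and friction. Using Eq.~(\ref{duh}) at time $t/\lambda$, and arguing as for Eq.~(\ref{lock}), we find that $f$ is constant along the trajectories of that billiard.

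For rough walls this means $f=\chi(p)$ on the boundary, with $\chi(p)=\chi(p')$ for almost all mutually visible points. In the strip $\chi$ is then clearly constant. The same holds in a bounded container, because the chain of wall hits under the cosine law converges to the uniform distribution from any start (Theorem 2.1 of Ref.~\cite{Comets}). Hence $f$ is constant and $\langle\tilde x,f\rangle=0$.

For elastic walls, the invariance of $f$ allows us to replace $\tilde x$ by its time average, which vanishes on almost every trajectory. In the strip and the rectangle each confined coordinate bounces uniformly between two walls. In the disk and the annulus the trajectory repeats up to a rotation, which is nontrivial for almost every impact parameter. This completes the proof.

\section{Dependence on geometry and temperature}
\label{geometries}

We next extract explicit consequences of Eq.~(\ref{main}). Let $\tau$ be an independent exponential time of unit mean, from now on included in the average $\E$. Then $\Phi(0)$ is given by Eq.~(\ref{Q}) with $K_s$ replaced by $K_\tau$. We denote by $\lambda_c$ any gyroradius that maximizes $\lambda^2\Phi(0)$, and by $T_c$ the corresponding temperature.

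{(i) \it Straight wall.}\\
The reach of the wandering orbit in a given direction is
\[
M=\max_{s\le\tau}\,(W^x_s+r_s).
\]
A straight wall thus removes from the peak a layer of effective thickness $c\lambda$, where $c=\E M$ is a universal constant. We show that
\begin{equation}
\label{c}
3.14<c<3.20 .
\end{equation}

Let $\psi(\zeta,r)$ be the probability that a circle of radius $r$, initially clearing the wall by $\zeta$, touches it before $\tau$. Then $c=\bar r+c_1$ with $c_1=\int\psi$, where integrals are over $w\,dr\,d\zeta$ with $\zeta>0$. The function $\psi$ solves the homogeneous Eq.~(\ref{pde}) with $\delta=0$, $\lambda=1$ and $X=\zeta+r$. It therefore minimizes
\[
I=\int\big[\psi_\zeta^2+(\psi_r-\psi_\zeta)^2+\psi^2\big]
\]
subject to $\psi(0,r)=1$. Multiplying its equation by $1-\psi$ and integrating shows that $c_1=\min I$.

For a trial function $\psi_0(\zeta)+(r-\bar r)\psi_1(\zeta)$, the integrand averaged over $r$ is
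\[
2\psi_0'^2+\psi_0^2-2\psi_1\psi_0'+2\sigma^2\psi_1'^2+(1+\sigma^2)\psi_1^2 .
\]
The choice $\psi_0=e^{-3\zeta/4}$, $\psi_1=-\frac25\zeta e^{-\zeta}$ gives
\[
c_1\le\frac{17}{12}-\frac{48}{245}+\frac{1+3\sigma^2}{25}<1.317 .
\]

For the opposite bound let $\eta=w'/w=3/r-r$, which has mean $0$ and mean square $5/2$. For decaying functions $J(\zeta,r)$ and $B(\zeta)$, integration by parts gives
\begin{eqnarray*}
\int_0^\infty J(0,r)\,w\,dr&=&\int\big[(B-J)\psi_\zeta+B(\psi_r-\psi_\zeta)\\
&&\qquad+(\eta B-J_\zeta)\psi\big].
\end{eqnarray*}
Take $J=J_0(\zeta)+\eta J_1(\zeta)$ with $J_0(0)=1$, and $B=(2J_0+5J_1')/9$. The Schwarz inequality yields
\[
\frac1{c_1}\le\int_0^\infty\!\Big[J_0'^2+\frac79J_0^2+\frac52J_1^2+\frac{10}9J_1'(J_1'-J_0)\Big]d\zeta .
\]
For $J_0=e^{-5\zeta/6}$ and $J_1=-\frac29e^{-5\zeta/2}$ the right side is $\frac5{12}+\frac7{15}+\frac{68}{729}-\frac5{27}<0.792$. Hence $c_1>1.262$, and Eq.~(\ref{c}) follows.

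{(ii) \it Convex containers.}\\
Let $\ell=|\Omega|/|\partial\Omega|$ be the area-to-perimeter ratio. For every convex container and every temperature,
\begin{equation}
\label{convex}
1-\frac{c\lambda}\ell\le\Phi(0)\le\E\Big(1-\frac{\lambda M}{2\ell}\Big)_+^2,
\end{equation}
where $(\dots)_+$ is the positive part. In particular, the low-temperature law $\Phi(0)=1-c\lambda/\ell+O(\lambda^2/\ell^2)$ is the same for all convex shapes.

To prove Eq.~(\ref{convex}), we replace $K_\tau$ by its convex hull $K$. Put $\Omega_\lambda=\{R:R+\lambda K\subset\Omega\}$ and $a(\lambda)=|\Omega_\lambda|/|\Omega|$, so that $\Phi(0)=\E\,a$. We use two classical facts about these inner parallel bodies \cite{Schneider}. As long as $a>0$, the function $\sqrt a$ is concave. Its square has the derivative $a'=-2V(\Omega_\lambda,K)/|\Omega|$, where the mixed area $V$ is monotone under inclusion. With $\kappa=2V(\Omega,K)/|\Omega|$ it follows that
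\begin{equation}
\label{erosion}
a'\ge-\kappa,\qquad1-\kappa\lambda\le a\le(1-\kappa\lambda/2)_+^2 .
\end{equation}
These relations also hold for the strip, where $a=(1-\kappa\lambda)_+$. Now $\kappa\ell$ is the average along $\partial\Omega$ of the support function of $K$ in the normal direction. By isotropy, the support function in each direction is distributed as $M$. Averaging Eq.~(\ref{erosion}), with Jensen's inequality for the upper bound, gives Eq.~(\ref{convex}).

Equation~(\ref{erosion}) also gives $\partial_\lambda[\lambda^2\Phi(0)]\ge\lambda(2-3c\lambda/\ell)$, so the limiting peak rises strictly up to $\lambda=2\ell/(3c)$. Evaluating Eqs.~(\ref{allg}) and (\ref{convex}) at that point, we obtain for every damping and every $\alpha$
\begin{equation}
\label{smax}
\sup_TS_x(\omega_c)\ge\frac{4\ell^2}{27c^2\gamma}>\frac{\ell^2}{70\gamma}.
\end{equation}

To bound $\lambda_c$ from above, evaluate $W_s^x+r_s$ at the time when $W^x_s$ is largest. This shows that $M\ge M_0+r$, where $M_0=\max_{s\le\tau}W^x_s$ is exponential with unit mean and $r$ is independent of it, with density $w$. The density of $M_0+r$ at a value $t$ is at most $\int_0^tw\,dr\le t^4/8$. Equation~(\ref{convex}) then gives $\lambda^2\Phi(0)\le4\ell^5/(105\lambda^3)$. At $\lambda_c$ this must be at least $4\ell^2/(27c^2)$, and so
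\begin{equation}
\label{window}
0.208\,\ell<\lambda_c<1.39\,\ell .
\end{equation}
This makes precise the matching of lengths proposed in Ref.~\cite{PHMS}. The relevant size is $\ell$, however elongated the container is.

{(iii) \it Infinite strip.}\\
Here $\ell=d/2$ and
\begin{equation}
\label{strip}
\Phi(0)=\E\,(1-\lambda H/d)_+,
\end{equation}
where $H$ is the width of $K_\tau$ in the $x$ direction. The estimate in Eq.~(8) of Ref.~\cite{PHMS} is what one obtains on replacing $H$ by $4r$, with $r$ distributed according to $w$. It amounts to $c=2\bar r\simeq3.76$, which Eq.~(\ref{c}) excludes. From (ii),
\begin{eqnarray}
\label{stripmax}
\max_TS_x(\omega_c)&>&3.6\cdot10^{-3}\,d^2/\gamma,\nonumber\\
kT_c/m&>&0.0108\,(\omega_cd)^2 .
\end{eqnarray}
The first inequality holds at every damping. The true maximum thus exceeds the earlier estimate by more than a quarter, in line with the remark in Ref.~\cite{PHMS} that the estimate lies below the simulation data.

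An upper bound follows by dropping $(\phi_r,\phi_r)$ from $\cE$ in Eq.~(\ref{var}). With $l=d/(2\lambda)$, the maximizer is then $1-\cosh(X/\lambda)/\cosh(l-r)$, and
\begin{equation}
\frac{\lambda^2\Phi(0)}{d^2}\le\frac1{4l^3}\int_0^l[\,l-r-\tanh(l-r)]\,w\,dr .
\end{equation}
For orientation, a quadrature by hand at $l=3$, $3.5$, $4$, $4.5$ and $5$ gives about $4.0$, $4.5$, $4.6$, $4.5$ and $4.3$ times $10^{-3}$ for the right side. The weak-damping maximum therefore lies between $3.6$ and about $4.6$ in units of $10^{-3}d^2/\gamma$.

{(iv) \it Any container at high temperature.}\\
In the variables $R$ and $\varrho=\lambda U\in\mathbb R^4$, the set $D$ becomes a bounded body $\widehat\Omega$ that does not depend on $\lambda$. On it the Gaussian weight is $[1+O(\lambda^{-2})]\,d^4\varrho/(4\pi^2\lambda^4)$, and the integrand of $\cE$ is $\lambda^2|\nabla\phi|^2+|\phi|^2$. By the Poincar\'e inequality the last term is a relative correction of order $\lambda^{-2}$. Equation~(\ref{var}) then gives
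\begin{equation}
\label{hot}
\lambda^2\Phi(0)=\frac{\cal T}{4\pi^2|\Omega|\lambda^4}\,[1+O(\lambda^{-2})],
\end{equation}
where ${\cal T}=\sup_\phi(\int\phi)^2/\int|\nabla\phi|^2$ is the torsional rigidity of $\widehat\Omega$. With the limit $\gamma\to0$ taken first, the peak thus decays as $T^{-2}$. The estimate of Ref.~\cite{PHMS} decays as $T^{-1}$. The extra power arises because the few orbits that fit into the container reach the wall in a time proportional to $1/T$.

{(v) \it Optimal shape.}\\
Among simply connected containers of area $\pi a_1^2$, the disk has the largest $Q(s)$ for all $s$ and $\lambda$. It therefore has the largest $\Phi(0)$ at every temperature. The argument is a rearrangement of the kind used for the Wiener sausage \cite{PS}.

In a simply connected container a circle fits only if the disk it bounds does. Fix the path $r_{s'}$ and times $0=s_0<\dots<s_n=s$. Let $\Omega_j$ be the set of points of $\Omega$ farther than $\lambda r_{s_j}$ from the wall. If we test survival only at these times, we bound the conditional value of $|\Omega|Q(s)$ from above by
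\[
\int\prod_{j=0}^n{\bf 1}_{\Omega_j}(R_j)\prod_{j=1}^np_j(R_j-R_{j-1})\prod_{j=0}^nd^2R_j,
\]
where the $p_j$ are isotropic Gaussians. By the Brascamp-Lieb-Luttinger inequality \cite{BLL}, this integral does not decrease when each $\Omega_j$ is replaced by the centered disk of equal area. By the Brunn-Minkowski inequality, the radius of that disk is at most $(a_1-\lambda r_{s_j})_+$. The integral is thus at most its value for the circular container. Refining the times and averaging over $r_{s'}$ proves the claim.

{(vi) \it Partitioned strip.}\\
A double resonance was observed in Ref.~\cite{PHMS} with a velocity-selective wall. Impenetrable partitions can produce any number $N$ of maxima, at any damping. At fixed $\gamma$ and $\omega_c$, a strip of width $d_0$ has $S_x(\omega_c)=d_0^2F(\lambda/d_0)$. By Sec.~\ref{any}, $F$ is continuous, positive, and tends to zero at both ends. Assemble a strip of total width $d$ from $n^{3j}$ compartments of width $d_0n^{-j}$, for $j=1,\dots,N$. Weighting each compartment by its area gives
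\[
S_x(\omega_c)=\frac{d_0^3}d\sum_{j=1}^NF(n^j\lambda/d_0).
\]
On a logarithmic scale these are $N$ copies of one profile, shifted by $\ln n$. For large $n$ their sum has at least $N$ local maxima.

\section{Concluding remarks}
\label{conclusions}

For weak damping, the cyclotron line of a confined gas is the solution of a first-passage problem. An orbit contributes until its circle first touches the wall, and in the cases covered by Eq.~(\ref{main}) the reflection law drops out. Equation~(\ref{allg}) and the existence of the resonance do not rely on weak damping. They therefore also apply to samples in which $\gamma\ll\omega_c$ cannot be reached, as long as the Langevin description (\ref{lang}) is adequate.

Some points remain open. For elastic containers other than the strip, disk and annulus, the square included, we have shown only that $\lambda^2\Phi(0)/\gamma$ is a lower bound on the peak. Equality in the limit would follow if no family of colliding orbits of positive measure satisfied Eq.~(\ref{lock}) with $h\ne0$. We have not determined the rate of convergence in Eq.~(\ref{main}), nor shown that a convex container has only one maximum, nor treated semi-transparent walls. No simulations were performed. A numerical solution of Eq.~(\ref{pde}), which for the strip involves two variables and one parameter at the line center, would give $T_c$ and the peak height to any desired accuracy.

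\end{document}
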